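\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vt}{\vartheta}
\newcommand{\hC}{\widehat{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\begin{document}
\title{Convergent Expansions and the Connection Constant for the Tau-Function
of the Degenerate Third Painlev\'e Equation}
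\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The large-$\tau$ connection formulae of Kitaev and Vartanian for the degenerate
third Painlev\'e equation are strengthened to an exact representation. For every
value of the formal monodromy $a\in\C$, the tau-function is a Fourier series
which converges on the whole universal covering of $\C\setminus\{0\}$ and whose
terms are Borel sums of power series in $\tau^{-2/3}$. This yields asymptotics
to all orders, and one formula for the leading term, with the optimal error,
covering both regular and singular solutions. The constant relating this series
to the expansion at the origin is evaluated completely in terms of the Barnes
$G$-function.

\medskip\noindent
\textbf{2020 Mathematics Subject Classification.} 33E17, 34M30, 34M40, 34M55, 34M56

\medskip\noindent
\textbf{Abbreviated Title.} Tau-Function of the Degenerate Third Painlev\'e Equation

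\medskip\noindent
\textbf{Key Words.} Painlev\'e transcendents, tau-function, connection constant,
Borel summation
\end{abstract}

\section{Introduction}
The degenerate third Painlev\'e equation, or Painlev\'e III of type $D_7$, is
\begin{equation}\label{dp3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac{1}{\tau}(-8\varepsilon u^2+2ab)+\frac{b^2}{u},
\qquad \varepsilon=\pm1,\quad b\in\mathbb{R}\setminus\{0\},\quad a\in\C .
\end{equation}
It is unchanged by $(a,b)\to(-a,-b)$, so we assume that $\varepsilon b>0$.

Kitaev and Vartanian \cite{KV1} expressed the leading terms of $u(\tau)$ at $0$
and $\infty$ through the connection matrix $(g_{ij})$ of an associated linear
system. Their Theorem~3.1, on $\tau\to\infty$, requires $g_{11}g_{12}g_{21}g_{22}\ne0$
and $|\Re\nu|<1/6$, where $\me^{-2\pi\mi\nu}=g_{11}g_{22}$ (our $\nu$ is their
$\widetilde\nu+1$). In \cite{KV2} they obtained a different formula for
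$0<\Re\nu<1$, with an error $\cO(\tau^{-\delta}\ln\tau)$, $\delta<1/15$, in the phase.
Complete asymptotic series for $u$ are studied in \cite{KV4,K2}, one-parameter
trans-series in \cite{V}, and elliptic asymptotics in generic directions in
\cite{Sh}. The behaviour of solutions at the origin is classified in \cite{KV5}.

Less is known about the tau-function. Fourier series for it were proposed at the
origin in \cite{GIL} and, as formal expansions, at infinity in \cite{BLMST}.
Series of the second kind have been derived for Painlev\'e IV and V by
degeneration \cite{NN}. They are still treated as conjectural in the recent work
\cite{ILTZ} on Painlev\'e II, and their convergence and Borel summability are
assumptions in the work \cite{IT} on Painlev\'e I. The relative normalisation of
two expansions of a tau-function, called the connection constant, is known for
Painlev\'e III$(D_8)$ \cite{ILT,IP}, VI \cite{ILP}, I \cite{LR}, and II
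\cite{ILP,ILTZ}. To our knowledge it has not been found for the general solution
of \eqref{dp3}.

We prove that, for Equation~\eqref{dp3}, the Fourier series at infinity is an
exact, convergent representation with Borel summable terms, and we compute the
connection constant, including its dependence on $a$ and its numerical factor.
The following variables are used throughout:
\begin{equation}\label{vars}
t=\frac{\varepsilon b\tau^2}{2},\qquad v=\me^{q}=\frac{2u}{b\tau},\qquad
D=t\frac{\md}{\md t},\qquad p=Dq,\qquad \theta=\frac{\mi a}{2}.
\end{equation}
Equation~\eqref{dp3} is then the Hamiltonian system $Dq=h_p$, $Dp=-h_q$, with
\begin{equation}\label{ham}
h=\frac{p^2}{2}+2t\me^{q}+a\me^{-q}+\frac{\me^{-2q}}{2},\qquad Dh=2tv .
\end{equation}
By the Painlev\'e property \cite{GLS}, $v$ is meromorphic on the universal
covering $\cR$ of the punctured $t$-plane.

\begin{proposition}\label{p:tau}
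Every non-zero solution $T$ of $D\ln T=h/2$ is holomorphic on $\cR$, and
$u=\varepsilon\tau^{-1}D^2\ln T$.
\end{proposition}
\begin{proof}
Since $Dh=2tv$, the meromorphic function $h$ can have poles only at poles of $v$.
At such a pole $t_0$, the equation $D^2\ln v=-2tv+\cO(1)$ forces
$tv\sim-(\ln t-\ln t_0)^{-2}$. Hence $h/2=(\ln t-\ln t_0)^{-1}+\cO(1)$, and $T$ has
a simple zero. Finally, $D^2\ln T=tv=\varepsilon\tau u$.
\end{proof}

We call $T$ a \emph{tau-function} of $u$. The tau-function of \cite{KV1} is a
product of two such functions and a power of $\tau$ (see Section~6).

\begin{proposition}\label{p:Omega}
Let $v$, $T$, and a primitive $\Phi$, $D\Phi=\mi/v$, depend holomorphically on
parameters, one of which may be $a$. Let $\md$ be the differential with respect
to these parameters at fixed $t$. Then the form
\begin{equation}\label{Omega}
\Omega[T,\Phi]:=\md\ln T+\theta\,\md\Phi-\tfrac12(p\,\md q+\md p+3\,\md h)
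\end{equation}
does not depend on $t$.
\end{proposition}
\begin{proof}
Hamilton's equations give $D(p\,\md q)=\md(p^2-h)+v^{-1}\md a$ and
$D(p+3h)=2h-p^2-a/v$. Thus
$D(p\,\md q+\md p+3\md h)=\md h-a\,\md(1/v)=2D(\md\ln T+\theta\,\md\Phi)$.
\end{proof}

\begin{remark}\label{r:closed}
If $\theta$ is one of the coordinates and $\md\ell+\theta\,\md f=0$, then $\ell$
locally depends on $\theta$ only. Indeed, $\md(\ell+\theta f)=f\,\md\theta$, so
$\ell+\theta f$ is a function of $\theta$ and $f$ is its derivative.
\hfill$\blacksquare$
\end{remark}

Several of the ideas used below come from earlier work. Forms like \eqref{Omega}
were applied to connection constants in \cite{IP,ILP}. For Painlev\'e II, the
authors of \cite{ILTZ} use such a form to find the constant up to a function of
the formal monodromy, and then fix that function by a special family of
solutions; Section~5 has the same plan. The link between Fourier series and
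quasi-periodicity in the monodromy data appears in \cite{ILT,CLT}. Two-parameter
solutions of the kind built in Subsection~4.2 go back to Takano and Yoshida
\cite{Ta,Yo}.

Section~2 introduces coordinates on the manifold of monodromy data and lists the
results that we quote. The theorems are stated in Section~3 and proved in
Sections~4 and~5. Section~6 transfers them to the tau-function of \cite{KV1}, to
other rays, and to the solutions with $g_{11}g_{22}=0$.

\section{The Manifold of Monodromy Data}
Let $(g_{ij})$ and $s_0^0$ be the connection matrix and the Stokes multiplier at
the origin defined in \cite[Section~2]{KV1}. Write $\ee(x):=\me^{2\pi\mi x}$ and
$\Lambda:=\ln(2+\sqrt3)$. For $g_{11}g_{22}\ne0$, define $\mu_\pm$, $\nu$, and $\rho$ by
\[
\mu_+=-\mi\,\frac{g_{12}}{g_{22}},\qquad \mu_-=\mi\,\frac{g_{21}}{g_{11}},\qquad
\ee(-\nu)=g_{11}g_{22},\qquad s_0^0=2\mi\cos2\pi\rho .
\]
Equations~(33) of \cite{KV1} give
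\begin{equation}\label{manifold}
\ee(\nu)=1-\mu_+\mu_-,\qquad 2\cos2\pi\rho=\ee(\theta+\nu)+\mu_++\mu_- .
\end{equation}
We call $(\alpha,\beta)\in\C^2$ a \emph{label} of these data if
\begin{equation}\label{label}
\mu_+=\frac{\sqrt{2\pi}\,\me^{2\Lambda\theta}\beta}{\Gamma(1+\nu)},\qquad
\mu_-=-\frac{\mi\sqrt{2\pi}\,\me^{\mi\pi\nu-2\Lambda\theta}\alpha}{\Gamma(1-\nu)},
\qquad \nu=\alpha\beta .
\end{equation}
By the reflection formula, \eqref{label} agrees with \eqref{manifold}, and every
pair with $\mu_+\mu_-\ne1$ has a label with $|\Re\nu|\le1/2$. Put
\begin{equation}\label{XY}
\begin{gathered}
\vt=3\sqrt3\,(2t)^{1/3}=3\sqrt3\,(\varepsilon b)^{1/3}\tau^{2/3},\qquad
\xi=(12\mi\vt)^{-1/2},\\
E=(12\mi\vt)^{\nu}\me^{\mi\vt},\qquad X=\alpha E,\qquad Y=\beta/E,
\end{gathered}
\end{equation}
where $\arg(\mi\vt)=\arg\vt+\pi/2$, and define $y$ by
$u=\tfrac12\varepsilon(\varepsilon b)^{2/3}\tau^{1/3}\me^{y}$, that is,
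$v=3\sqrt3\,\me^y/\vt$.

The next four propositions are known results, rewritten in this notation.

\begin{proposition}[{\cite[Section~2]{KV1}, \cite[Section~1]{KV2}; see also \cite{FIKN}}]\label{q:RH}
The products $g_{11}g_{22}$, $g_{11}g_{12}$, and $g_{21}g_{22}$ are first integrals
of \eqref{dp3}, holomorphic in $a$ and in the Cauchy data $(u,u')$, $u\neq0$. For
given $a$, a solution with $g_{11}g_{22}\ne0$ is determined by $(\mu_+,\mu_-)$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~3.1]{KV1}}]\label{q:inf}
If $\Re\nu=0$ and $\nu\ne0$, then the solution with data \eqref{label} exists and,
for one choice of sign, $y=\mp6\xi\,(X+Y+o(1))$ as $\tau\to+\infty$.
\end{proposition}

\begin{remark}
The phase is taken here in the corrected form of \cite[Theorem~2.1 and
Appendix~B]{KV2}, with $g_{11}g_{12}$ in place of $g_{12}/g_{22}$. The printed
formulae do not all agree on the overall sign, so we quote the result only up to
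sign. In Subsection~4.3 we prove that the upper sign holds, in agreement with
\cite[Theorem~3.3]{KV1} and \cite{KV3}. \hfill$\blacksquare$
\end{remark}

\begin{proposition}[{\cite[Theorem~3.4]{KV1}}]\label{q:zero}
Let $g_{11}g_{22}\ne0$, $|\Re\theta|<1/2$, $0<\Re\rho<1/2$, and
\begin{equation}\label{c}
c:=\frac{\me^{-\mi\pi\theta}\ee(-\nu)}{2\pi}\,\frac{\Gamma(2\rho)^2}{\Gamma(1-2\rho)^2}\,
\Gamma(1-\rho+\theta)\Gamma(1-\rho-\theta)\,(1-\mu_+\ee(-\rho))(1-\mu_-\ee(\rho))\ne0 .
\end{equation}
Then $v=ct^{-2\rho}(1+o(1))$ as $t\to+0$.
\end{proposition}

\begin{proposition}[{\cite{K1}, \cite[Section~2]{KV3}}]\label{q:odd}
For $a<0$ there is a solution $v$, holomorphic in $(t,a)$ near $t=0$, with
$v(0)=-1/a$. It is positive for $t>0$, its data are $\mu_\pm=\me^{\pi a}$, and, with
$x=(2t)^{1/3}\to+\infty$,
\[
\int_0^t\Big(a+\frac1{v}\Big)\frac{\md t}{t}
=3x+2a\ln x-\frac{\Lambda}{\pi}\ln(1-\me^{2\pi a})-\frac\pi2-2\Im\ln\Gamma(1+\mi a)+o(1).
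\]
\end{proposition}

\section{Summary of Results}
Let $G$ be the Barnes function, and set
\[
C(x):=(2\pi)^{-x/2}G(1+x),\qquad \hC(x):=\frac{C(x)}{C(-x)},\qquad
P_{\pm n}(\nu):=\prod_{l=1}^{n-1}(\nu\pm l)^{n-l}\quad(n\ge0),
\]
\[
\cN_\nu(\vt):=\vt^{\frac1{12}+\theta^2}(12\mi\vt)^{-\nu^2/2}
\exp\Big(\frac{\vt^2}{24}+\Big(\frac{a}{2\sqrt3}-\mi\nu\Big)\vt\Big).
\]

\begin{theorem}\label{t:inf}
There is a function $B(\vt;\nu)$, holomorphic in $(t,\nu,a)\in\cR\times\C^2$, with
the following properties.

{\rm(i)} Every $(\alpha,\beta,a)\in\C^3$ labels a solution of \eqref{dp3}, and
every solution with $g_{11}g_{22}\ne0$ is obtained in this way. The series
\begin{equation}\label{main}
T=\cN_\nu(\vt)\Big(B(\vt;\nu)+\sum_{n\ge1}\xi^{n^2}
\big(P_n(\nu)Y^nB(\vt;\nu+n)+P_{-n}(\nu)X^nB(\vt;\nu-n)\big)\Big)
\end{equation}
converges locally uniformly on $\cR\times\C^3$, and its sum is a tau-function of
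this solution.

{\rm(ii)} There are polynomials $B_k(\nu,a)$ such that, for every $\delta>0$,
\begin{equation}\label{Bexp}
B(\vt;\nu)\sim1+\sum_{k\ge1}B_k(\nu,a)\vt^{-k},\qquad
\vt\to\infty,\quad|\arg\vt|\le\pi-\delta,
\end{equation}
uniformly for bounded $\nu$ and $a$. This series is Borel summable in all
directions in $(-\pi/2,\pi/2)$, and $B$ is its Borel sum.

{\rm(iii)} Fix $M\ge1$. If $\nu$ and $a$ are bounded, $\vt\to\infty$ in
$|\arg\vt|\le\pi-\delta$, and $(|X|+|Y|)\xi^{2M}\to0$, then the part $n\ge M$ of
the sum in \eqref{main} is $\cO((|X|+|Y|)^M\xi^{M^2})$.
\end{theorem}

Parts (ii) and (iii) give the asymptotics of $T$ to all orders, for every label,
in every domain $\Re\vt>0$, $|\Im\vt|\le A\ln|\vt|$. For $\mu_+\ne0$ and
$\nu\neq-1,-2,\dots$, the series takes the Fourier form
\begin{equation}\label{fourier}
\cT:=C(\nu)T=\sum_{n\in\Z}\kappa^nC(\nu+n)\,\cN_{\nu+n}(\vt)B(\vt;\nu+n),
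\qquad \kappa:=\me^{-2\Lambda\theta}\mu_+ .
\end{equation}

\begin{corollary}\label{c:u}
Let $u$ be any solution with $g_{11}g_{22}\ne0$. Choose its label with
$|\Re\nu|\le1/2$, and put $S=\xi(X+Y)$. As $\Re\vt\to+\infty$ with $\Im\vt$ bounded
and $|1+S|\ge\delta>0$,
\begin{equation}\label{uasym}
u(\tau)=\frac{\varepsilon(\varepsilon b)^{2/3}}{2}\,\tau^{1/3}
\Big(1-\frac{6S}{(1+S)^2}+\cO(\tau^{-2/3})\Big).
\end{equation}
The exponent $2/3$ cannot be increased.
\end{corollary}

Call the monodromy data \emph{generic} if $g_{11}g_{22}\neq0$, $\mu_+\ne0$, and
$(\rho,\theta)$ belongs to the connected set
$\mathcal G:=\{2\rho\notin\Z,\ \theta\pm\rho\notin\Z\}$. Write $\mu_+=\ee(\omega)$, and
define
\begin{equation}\label{Ups}
\begin{split}
\Upsilon(\rho):={}&3^{1/6}\,\me^{\zeta'(-1)-\frac{\mi\pi}{24}}\,(6\sqrt3)^{\theta^2}
(2+\sqrt3)^{2\nu\theta}\,\me^{\frac{\mi\pi}{2}(\omega^2-\rho^2-2\omega\theta-4\omega\nu)}\\
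&\times\frac{C(\rho-\theta)\,C(-\rho-\theta)}{C(2\rho)\,C(-2\rho)}\;
\frac{\hC(\omega+\theta)}{\hC(\omega+\rho)\,\hC(\omega-\rho)},
\end{split}
\end{equation}
where $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{t:zero}
There is a function $B^0(t;\rho)$, holomorphic in $(t,\rho,\theta)\in\C\times\mathcal G$,
with $B^0(0;\rho)=1$, such that, for all generic data, the function \eqref{fourier}
satisfies
\begin{equation}\label{zero}
\cT=\sum_{n\in\Z}\Upsilon(\rho+n)\,t^{(\rho+n)^2}B^0(t;\rho+n),\qquad t\in\cR .
\end{equation}
The series converges locally uniformly. For all data with $g_{11}g_{22}\ne0$ and
$|\Re\rho|<1/2$, generic or not, $\Upsilon(\rho)$ is defined by continuity, and
there is $\delta>0$ such that
\begin{equation}\label{zeroasym}
\cT=t^{\rho^2}\big(\Upsilon(\rho)+\cO(t^{\delta})\big),\qquad t\to+0 .
\end{equation}
\end{theorem}

\begin{remark}
In particular, if $|\Re\nu|<1/2$ and $|\Re\rho|<1/2$, the tau-function normalised
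by $T\sim\cN_\nu(\vt)$ at $+\infty$ satisfies $t^{-\rho^2}T\to\Upsilon(\rho)/C(\nu)$ at
$+0$. Neither theorem restricts $a$. The shape of \eqref{zero} is that of
\cite{GIL}; the new information is its normalisation relative to \eqref{fourier}.
We do not address the identification of $B$ and $B^0$ with conformal blocks.
\hfill$\blacksquare$
\end{remark}

The proofs use the following standard properties of the Barnes function:
\begin{gather}
\frac{C(x+1)}{C(x)}=\frac{\Gamma(1+x)}{\sqrt{2\pi}},\qquad
\frac{\hC(x+1)}{\hC(x)}=-\frac1{2\sin\pi x},\qquad
\md\ln\hC(x)=-x\,\md\ln\sin\pi x,\label{B1}\\
\md\ln C(x)=x\,\md\ln\Gamma(1+x)-(x+\tfrac12)\md x
=x\,\md\ln\Gamma(x)-(x-\tfrac12)\md x .\label{B2}
\end{gather}

\section{Calculation of the Tau-Function as $\tau\to\infty$}
Theorem~\ref{t:inf} and Corollary~\ref{c:u} are proved in this section, where the
prime denotes $\md/\md\vt$.

\subsection{The Formal Solution}
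In terms of $y$, Equation~\eqref{dp3} and the equations for $T$ and $\Phi$ become
\begin{equation}\label{yeq}
\begin{gathered}
y''+\frac{y'}{\vt}=\frac{\me^{-2y}-\me^y}{3}+\frac{\sqrt3\,a\,\me^{-y}}{\vt},\\
\vt(\ln T)'=\frac{3h}2,\qquad \vt(\vt(\ln T)')'=\frac{\vt^2\me^y}{6},\qquad
\Phi'=\frac{\mi\,\me^{-y}}{\sqrt3}.
\end{gathered}
\end{equation}
With $y=-6\xi\eta$ and $m:=2\sqrt3\,\mi a$, the first equation is
\begin{equation}\label{etaeq}
\eta''+\eta=F(\xi,\eta)=-\xi(3\eta^2+m)-\xi^2(18\eta^3+6m\eta)+\cO(\xi^3).
\end{equation}
The function $F$ is entire, its Taylor coefficients in $\xi$ are polynomials in
$\eta$ and $a$, and $F(-\xi,-\eta)=-F(\xi,\eta)$.

Regard $X$ and $Y$ as independent variables, with $\nu=XY$. Differentiation along
\eqref{XY} is the operator
\[
\partial=\partial_\vt+(\mi+\nu/\vt)J=\mi\big((1+12\nu\xi^2)J-6\xi^3\partial_\xi\big),
\qquad J:=X\partial_X-Y\partial_Y .
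\]
The component of a function on which $J$ acts as multiplication by $j\in\Z$ is
called its $j$th \emph{harmonic}.

\begin{proposition}
Equation~\eqref{etaeq} has a formal solution $\eta=\sum_{k\ge0}\xi^k\eta_k$, where
$\eta_k\in\C[a,X,Y]$ contains only harmonics $j\equiv k+1\pmod2$, and
\[
\eta_0=X+Y,\qquad \eta_1=X^2+Y^2-6\nu-m .
\]
\end{proposition}
\begin{proof}
One has
\[
(\partial^2+1)(\xi^k\eta_k)=\xi^k(1-J^2)\eta_k-\xi^{k+2}(24\nu J^2-12kJ)\eta_k+\cO(\xi^{k+4}).
\]
So the equation of order $\xi^k$ determines all harmonics of $\eta_k$ except
$j=\pm1$, and imposes a solvability condition on those two. By parity, the
condition is void for odd $k$. For $k=2$ it reads $-24\nu=-6(-5\nu-m)-54\nu-6m$,
which is true.

Let $k\ge2$ be even, and let $A_1X+A_2Y$, with $A_1,A_2\in\C[\nu,a]$, be the
undetermined part of $\eta_k$. It contributes $2A_1X^2+2A_2Y^2-6\nu(A_1+A_2)$ to
$\eta_{k+1}$. It therefore contributes $-24\nu((2A_1+A_2)X+(A_1+2A_2)Y)$ to the
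harmonics $\pm1$ of the coefficient of $\xi^{k+2}$ in $F$. The solvability
condition of order $k+2$ thus prescribes the polynomials
\[
12kA_1+24\nu(A_1+A_2)\qquad\text{and}\qquad-12kA_2+24\nu(A_1+A_2).
\]
The determinant of this linear system is the constant $-144k^2$, so it has a
unique polynomial solution.
\end{proof}

On non-zero harmonics of formal Laurent series in $\xi$, the operator $\partial$ is
invertible. The zeroth harmonics of $h$ and $\me^{\pm y}$ are series in integer
powers of $\vt$, by parity, and can be integrated term by term. Those of $\me^y$
and $\me^{-y}$ begin with $1+(\sqrt3a-6\mi\nu)/\vt$ and $1-\sqrt3a/\vt$. Hence
\eqref{yeq} gives the formal expansions
\begin{equation}\label{formal}
\begin{aligned}
\ln T&=\frac{\vt^2}{24}+\Big(\frac a{2\sqrt3}-\mi\nu\Big)\vt+\lambda\ln\vt
-\frac{\nu^2}2\ln(12\mi)+L,&\quad L&=\xi(X+Y)+\cO(\xi^2),\\
\Phi&=\frac{\mi\vt}{\sqrt3}-2\theta\ln\vt+L_1,& L_1&=\cO(\xi),
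\end{aligned}
\end{equation}
in which we have chosen the constants of integration. Here $\lambda\in\C[\nu,a]$,
and $L,L_1\in\C[a,X,Y][[\xi]]$ are invariant under $(\xi,X,Y)\to-(\xi,X,Y)$.

\subsection{Sectorial Solutions}
Put $z:=\frac12(\eta-\mi\eta',\eta+\mi\eta')$, so that formally $z=(X,Y)+\cO(\xi)$. Let
\[
\mathcal S:=\{|\arg\vt|<\pi-\delta,\ |\vt|>R\},\qquad
\mathcal P:=\{|X|,|Y|,|a|<K\}.
\]

\begin{proposition}\label{p:sector}
To each $(\alpha,\beta,a)\in\C^3$ one can assign a solution, a tau-function $T$,
and a primitive $\Phi$ with the following property. For all $K,\delta>0$ there is
$R$ such that, whenever $\vt\in\mathcal S$ and $(\alpha E,\beta/E,a)\in\mathcal P$,
the quantities $z$, $L$, $L_1$ (the last two defined by \eqref{formal}) are the
values of holomorphic functions of $(\vt,X,Y,a)\in\mathcal S\times\mathcal P$. These
functions have the above formal series as uniform asymptotic expansions.
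Moreover, $T$ is holomorphic on $\cR\times\C^3$.
\end{proposition}
\begin{proof}
The equation for $z$ is $z'=\mi\sigma_3z+\cO(\xi)$, where $\sigma_3=\mathrm{diag}(1,-1)$.
Its term of order $\xi$ consists of monomials of degrees $0$ and $2$, which are
non-resonant. A substitution $z=w+\xi Q(w)$, with $Q$ polynomial, removes it:
\[
w'=\mi\sigma_3w+\xi^2g(\xi,w).
\]
For small $\xi$, the function $g$ is holomorphic and bounded, together with its
first derivatives, in the polydisc of radius $K+1$. Let $w_M$ be the formal
solution truncated after $\xi^{2M+1}$. It satisfies this equation up to a residual
$\cO(\vt^{-M-1})$, uniformly on $\mathcal P$.

Given $(\vt_0,X_0,Y_0,a)\in\mathcal S\times\mathcal P$, put $\nu=X_0Y_0$ and consider the
curve
\begin{equation}\label{curve}
\vt(r)=\vt_0+r+\mi\nu\ln(\vt(r)/\vt_0),\qquad r\ge0 .
\end{equation}
Along it, $X=X_0\me^{\mi r}$ and $Y=Y_0\me^{-\mi r}$. Put $\varrho=|\vt_0|+r$. Since
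$|\vt_0+r|\ge\varrho\sin(\delta/2)$, a continuity argument shows that, for large $R$,
the curve stays in $|\arg\vt|<\pi-\delta/2$ and $|\vt(r)|\asymp\varrho$. By
\eqref{curve}, $|\me^{\pm\mi(\vt(r)-\vt(r_1))}|\le\mathrm{const}\,(\varrho_1/\varrho)^{K^2}$
for $r_1\ge r$, where $\varrho_1=|\vt_0|+r_1$. For $\Delta=w-w_M$, consider
\[
\Delta(r)=-\int_r^\infty\me^{\mi\sigma_3(\vt(r)-\vt(r_1))}
\Big(\xi^2g(\xi,w_M+\Delta)+\mi\sigma_3w_M-w_M'\Big)\,\md\vt(r_1).
\]
In the norm $\sup_r\varrho^M|\Delta(r)|$, the right-hand side is uniformly bounded
at $\Delta=0$, and its Lipschitz constant is at most $c_0/(M-K^2)$, where $c_0$
depends only on $K$ and $\delta$. For $M\ge M_0>K^2+2c_0$ and $|\vt_0|\ge R_M$, it is
therefore a contraction of a ball. The iterates are holomorphic in
$(\vt_0,X_0,Y_0,a)$, and hence so is $W:=w|_{r=0}$. Also $W=w_M+\cO(\vt_0^{-M})$.

Any solution with $w-w_{M_0}=\cO(\vt^{-M_0})$ on a tail of the curve satisfies the
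integral equation there, so it is unique. Consequently, the solution constructed
does not depend on $M$, $K$, $\delta$, or the initial point on the curve. For fixed
$(\alpha,\beta,a)$, the holomorphic function $W(\vt,\alpha E,\beta/E,a)$ thus solves
the differential equation wherever it is defined. It represents a single
solution, because all the curves end in one connected set: the conditions
$|\alpha E|,|\beta/E|<K$ say that $\Im(\vt-\mi\nu\ln\vt)$ lies in an interval.

The functions $L$ and $L_1$ are obtained by integrating, from infinity along the
same curves, the differences between $(\ln T)'$, $\Phi'$ and their truncated formal
series. Near any $(\alpha,\beta,a)$, the function $T$ is jointly holomorphic for
$\ln t$ in some disc. It is entire in $\ln t$ by Proposition~\ref{p:tau}, so it is
holomorphic on $\cR\times\C^3$ by Hartogs' lemma.
\end{proof}

\begin{lemma}\label{l:Oinf}
One has $\lambda=\frac1{12}+\theta^2-\frac{\nu^2}2$ and
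$\Omega[T,\Phi]=\frac12(\beta\,\md\alpha-\alpha\,\md\beta)-\md\lambda$.
\end{lemma}
\begin{proof}
Evaluate \eqref{Omega} on a curve \eqref{curve}. By Cauchy's estimates, the
expansions may be differentiated in $X$, $Y$, and $a$. Furthermore,
\[
\md X=E(\md\alpha+\alpha\ln(12\mi\vt)\,\md\nu),\qquad
\md Y=E^{-1}(\md\beta-\beta\ln(12\mi\vt)\,\md\nu).
\]
So $\Omega$ is, up to $o(1)$, a finite linear combination of the functions
$\vt^{k/2}(\ln\vt)^lE^j$ with $k,l\ge0$, where $E=\mathrm{const}\cdot\me^{\mi r}$.
Since $\Omega$ is constant, it equals the coefficient of $1$, and all the other
coefficients vanish.

We collect the terms with $k=j=0$. The form $\md\ln T+\theta\,\md\Phi$ contributes
$(\md\lambda-2\theta\,\md\theta)\ln\vt-\nu\ln(12\mi)\,\md\nu$. The form $-\frac32\md h$
contributes $-\md\lambda$. Since $p=(\vt y'-1)/3$, the form $\md p$ contributes
nothing, and $p\,\md q=(X-Y)(\md X+\md Y)+o(1)$. Hence $-\frac12p\,\md q$ contributes
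$\frac12(\beta\,\md\alpha-\alpha\,\md\beta)+\nu\ln(12\mi\vt)\,\md\nu$.

This gives the formula for $\Omega$, and the coefficient of $\ln\vt$ gives
$\md\lambda=\md(\theta^2-\nu^2/2)$. For $\alpha=\beta=a=0$ one has $y\equiv0$,
$h=(\vt^2+1)/18$, and
\begin{equation}\label{alg}
T=\vt^{1/12}\me^{\vt^2/24},
\end{equation}
which fixes the constant in $\lambda$.
\end{proof}

Thus $T=\cN_\nu\Theta$, where $\Theta(\vt,X,Y,a):=\me^{L}=1+\xi(X+Y)+\cO(\xi^2)$ on
$\mathcal S\times\mathcal P$.

\subsection{Identification of the Monodromy Data}
\begin{proposition}\label{p:ident}
For every $(\alpha,\beta,a)\in\C^3$, the solution of Proposition~{\rm\ref{p:sector}}
has the monodromy data \eqref{label}.
\end{proposition}
\begin{proof}
Let $\Re\nu=0$, $\nu\ne0$, and take the solution with data \eqref{label}. By
Proposition~\ref{q:inf}, $\eta$ is bounded as $\vt\to+\infty$. By \eqref{etaeq}, so is
$\eta''$, and hence so are $\eta'$ and $z$. The map $(X,Y)\mapsto z(\vt,X,Y,a)$ is
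$\cO(\xi)$-close to the identity on any fixed polydisc. The solution is therefore
one of those of Proposition~\ref{p:sector}, with parameters
$(\widetilde\alpha,\widetilde\beta)$ for which $\widetilde X$ and $\widetilde Y$ stay
bounded. Then $\widetilde X+\widetilde Y=\pm(X+Y)+o(1)$. Comparing the points $\vt$ and
$\vt+\pi/2$ separates the two terms and gives
$(\widetilde\alpha,\widetilde\beta)=\pm(\alpha,\beta)$.

Let $\mathcal F_\pm(\alpha,\beta,a)$ be the vector
$(g_{11}g_{22},g_{11}g_{12},g_{21}g_{22})$ of the solution with parameters
$\pm(\alpha,\beta)$, minus the vector prescribed by \eqref{label}. By
Proposition~\ref{q:RH}, both functions are entire. At each point of the real
hypersurface $\Re(\alpha\beta)=0$, $\alpha\beta\ne0$, one of them vanishes. So one of
them vanishes identically. In other words, \eqref{label} holds on $\C^3$ with
$\mu_\pm$ multiplied by a constant $\varsigma=\pm1$.

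To find $\varsigma$, let $a=\alpha=0$ and $y_1:=\partial y/\partial\beta|_{\beta=0}$. Then
$y_1''+y_1'/\vt+y_1=0$ and $y_1\sim-6\xi\me^{-\mi\vt}$ at $+\infty$. Hence
$y_1=\mi\sqrt{3\pi/2}\,H_0^{(2)}(\vt)$, a Hankel function, and
$y_1\sim\sqrt{6/\pi}\,\ln\vt$ at $+0$. On the other hand,
$2\cos2\pi\rho=1+\varsigma\sqrt{2\pi}\beta$ by \eqref{manifold}, so $\rho$ is near $1/6$.
Propositions~\ref{q:zero} and~\ref{p:volterra} (the latter does not use this
section) give $y=(1-6\rho)\ln\vt+\cO(1)$, uniformly for small complex $\beta$.
Therefore $y_1\sim\varsigma\sqrt{6/\pi}\,\ln\vt$, and $\varsigma=1$.
\end{proof}

\subsection{The Fourier Series}
Consider the Laurent expansion
$T(t;\alpha/x,x\beta,a)=\sum_{n\in\Z}x^nT_n(t;\alpha,\beta,a)$, $x\in\C\setminus\{0\}$.
Since $T$ is holomorphic, $\sum_nT_n$ converges to $T$ locally uniformly on
$\cR\times\C^3$. The function $T_0$ depends on $\alpha$ and $\beta$ only through $\nu$.
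Define $B$ by
\[
T_0=:\cN_\nu(\vt)B(\vt;\nu).
\]
Then $B$ is the zeroth harmonic of $\Theta$. For any $\vt\in\mathcal S$ it can be
computed at $X=Y=\sqrt\nu$, by choosing $\alpha$ and $\beta$ depending on $\vt$.
Proposition~\ref{p:sector} and the parity of $L$ now give \eqref{Bexp}.

For $\nu\notin\Z$, use the coordinates $(\nu,\kappa,\theta)$, where
\[
\alpha=\frac{\sqrt{2\pi}}{\kappa\,\Gamma(\nu)},\qquad
\beta=\frac{\kappa\,\Gamma(1+\nu)}{\sqrt{2\pi}},
\]
and put $\cT(\nu,\kappa):=C(\nu)T$. Lemma~\ref{l:Oinf} and \eqref{B2} give
\begin{equation}\label{OmegaT}
\Omega[\cT,\Phi]=-\nu\,\md\ln\kappa-\md(\theta^2).
\end{equation}

\begin{lemma}\label{l:quasi}
$\cT(\nu,\kappa)=\kappa\,\cT(\nu+1,\kappa)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:ident}, the points $(\nu,\kappa)$ and $(\nu+1,\kappa)$ give the
same data, $\mu_+=\me^{2\Lambda\theta}\kappa$ and $\mu_-=(1-\ee(\nu))/\mu_+$. By
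Proposition~\ref{q:RH}, they give the same solution. Hence
$\cT(\nu,\kappa)=k_1\kappa\cT(\nu+1,\kappa)$, and the two primitives $\Phi$ differ by
some $f$, where $k_1\ne0$ and $f$ do not depend on $t$. Subtracting the two
instances of \eqref{OmegaT} gives $\md\ln k_1+\theta\,\md f=0$. By
Remark~\ref{r:closed}, $k_1$ depends on $\theta$ only.

We may therefore compare the terms linear in $\kappa$:
\[
T_1=k_1\beta\,\cN_{\nu+1}B(\vt;\nu+1)=k_1\,\cN_\nu\,\xi YB(\vt;\nu+1).
\]
But $T_1/\cN_\nu$ is the harmonic $j=-1$ of $\Theta$, which is $\xi Y(1+o(1))$ along
a curve \eqref{curve}. Thus $k_1=1$.
\end{proof}

Since $\cT$ is holomorphic for $\Re\nu>-1$, the lemma extends it to an entire
function of $\nu$. Iterating the lemma and comparing the coefficients of
$\kappa^n$, we get
\[
C(\nu)T_n=\kappa^nC(\nu+n)\,\cN_{\nu+n}B(\vt;\nu+n),
\]
which is \eqref{fourier}. By \eqref{B1}, the ratio $\kappa^nC(\nu+n)/C(\nu)$ equals
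$\beta^nP_n(\nu)$ for $n\ge0$ and $\alpha^{-n}P_{n}(\nu)$ for $n\le0$. Also,
$\cN_{\nu+n}=\cN_\nu\xi^{n^2}E^{-n}$. So the $T_n$ are the terms of \eqref{main} for
$\nu\notin\Z$, and hence for all $(\alpha,\beta)$ by continuity. This proves part (i)
of Theorem~\ref{t:inf}.

For part (iii), apply Cauchy's inequality to the harmonics of $\Theta$ at the
point $(X,Y)=(\nu+M,1)$. For large $\vt\in\mathcal S$, it gives
\[
|P_j(\nu+M)\,\xi^{j^2}B(\vt;\nu+M+j)|\le2\qquad\text{for all }j\ge0 .
\]
Put $\Pi=(\nu+1)\cdots(\nu+M)$. Then $P_{M+j}(\nu)=P_M(\nu)\Pi^jP_j(\nu+M)$, so that
\[
|T_{M+j}/\cN_\nu|\le2\,|P_M(\nu)Y^M\xi^{M^2}|\;|\Pi Y\xi^{2M}|^j .
\]
Summing this geometric series, and treating $T_{-M-j}$ in the same way, proves (iii).

\begin{proof}[Proof of Corollary~{\rm\ref{c:u}}]
Here $|X|+|Y|=\cO(\xi^{-1})$. By \eqref{Bexp} and part (iii) with $M=2$,
$T/\cN_\nu=1+S+\cO(\vt^{-1})$. This estimate may be differentiated, since it holds
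in every horizontal strip. By \eqref{yeq}, $\me^y=1+6(\ln(1+S))''+\cO(\vt^{-1})$.
Now use $S''=-S+\cO(\vt^{-1})$ and $(S')^2=-S^2+\cO(\vt^{-1})$ to obtain
\eqref{uasym}. For $\alpha=\beta=0$ one has $S=0$ and
$\me^y=1+\sqrt3a/\vt+\cO(\vt^{-2})$, so the error term is attained when $a\ne0$.
\end{proof}

\subsection{Borel Summability}
Repeat the construction of Proposition~\ref{p:sector} with $r\le0$ in
\eqref{curve}. It produces functions $z^\pm$ and $\Theta^\pm$, with the same
asymptotic expansions, in the sectors $|\arg\vt\mp\pi|<\pi-\delta$. Let $B^\pm$ be the
zeroth harmonics of $\Theta^\pm$. The two constructions are interchanged by
$(\xi,X,Y)\to-(\xi,X,Y)$, so $B^+(\vt\me^{2\pi\mi};\nu)=B^-(\vt;\nu)$.

Let $\Sigma^\pm:=\{\delta<\pm\arg\vt<\pi-\delta,\ |\vt|>R\}$. Call a function on
$\Sigma^\pm\times\mathcal P$ \emph{flat} if it is uniformly $\cO(\vt^{-M})$ for all $M$,
and \emph{exponentially small} if it is uniformly $\cO(\me^{-\gamma|\vt|})$ for some
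$\gamma>0$.

\begin{lemma}\label{l:flat}
If $f$ is holomorphic and flat, and $\partial f=k(\mi+\nu/\vt)f$ for an integer $k$,
then $f$ is exponentially small.
\end{lemma}
\begin{proof}
The harmonics of $f$ satisfy $\partial_\vt f_j=(k-j)(\mi+\nu/\vt)f_j$. For a fixed
large $\vt_1\in\Sigma^\pm$, it follows that
$f_j(\vt,X,Y)=f_j(\vt_1,X,Y)(E(\vt)/E(\vt_1))^{k-j}$. In $\Sigma^\pm$, the function
$E^{\pm1}$ is exponentially small. Flatness forces $f_j=0$ unless $\pm(k-j)\ge1$.
The sum of the other harmonics is bounded by
$\sup|f(\vt_1,\cdot)|\sum_{l\ge1}|E(\vt)/E(\vt_1)|^{\pm l}$.
\end{proof}

For large $\vt\in\Sigma^\pm$ and $(X,Y)$ in a smaller polydisc, define
$(\widetilde X,\widetilde Y)$ by $z^\pm(\vt,\widetilde X,\widetilde Y)=z(\vt,X,Y)$, and put
$\widetilde\nu=\widetilde X\widetilde Y$. Then $\widetilde X-X$ and $\widetilde Y-Y$ are flat.
Both maps parametrise solutions of the same equation, so
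$\partial\widetilde X=(\mi+\widetilde\nu/\vt)\widetilde X$ and
$\partial\widetilde Y=-(\mi+\widetilde\nu/\vt)\widetilde Y$. Apply Lemma~\ref{l:flat}, with
$k=0,1,-1,0$ respectively, to the flat functions
\[
\widetilde\nu-\nu,\qquad \widetilde X\vt^{\nu-\widetilde\nu}-X,\qquad
\widetilde Y\vt^{\widetilde\nu-\nu}-Y,\qquad
\frac{\cN_{\widetilde\nu}\,\Theta^\pm(\vt,\widetilde X,\widetilde Y)}{\cN_\nu\,\Theta(\vt,X,Y)}-1 .
\]
The last quotient is annihilated by $\partial$ because it is the ratio of two
tau-functions of one solution. All four functions are therefore exponentially
small. Hence so are $\Theta^\pm(\vt,X,Y)-\Theta(\vt,X,Y)$ and $B^\pm-B$.

The bounded functions $B$ and $B^+$ are thus defined on two sectors covering a
punctured neighbourhood of infinity, and their differences on both overlaps are
exponentially small. By the Ramis--Sibuya theorem \cite{LoR}, the expansion
\eqref{Bexp} is of Gevrey order $1$. It holds in all sectors
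$|\arg\vt|\le\pi-\delta$, so Watson's theorem \cite{LoR} gives the remaining
assertion of part (ii). Theorem~\ref{t:inf} is proved.

\section{Calculation of the Tau-Function as $\tau\to0$}
\begin{proposition}\label{p:volterra}
Let $0<\Re\rho<1/2$, $c\ne0$, and $a\in\C$. There is exactly one solution with
$v=ct^{-2\rho}(1+o(1))$ as $t\to+0$. It has a tau-function $T^0(t;\rho,c,\theta)$,
holomorphic in all variables, such that
\[
q=\ln c-2\rho\ln t+\cO(t^\delta),\quad p=-2\rho+\cO(t^\delta),\quad
h=2\rho^2+\cO(t^\delta),\quad T^0=t^{\rho^2}(1+\cO(t^\delta)),
\]
for bounded $\arg t$ and locally uniformly in the parameters. Moreover,
$T^0(t\me^{2\pi\mi};\rho,c,\theta)=\ee(\rho^2)\,T^0(t;\rho,c\,\ee(-2\rho),\theta)$.
\end{proposition}
\begin{proof}
For $\chi=q-\ln c+2\rho\ln t$, the differential equation together with the condition
$\chi\to0$ is equivalent to
\[
\chi(t)=\int_0^t\ln\frac tx\,\Big(-2cx^{1-2\rho}\me^{\chi(x)}
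+\frac{a}{c}\,x^{2\rho}\me^{-\chi(x)}+\frac1{c^2}\,x^{4\rho}\me^{-2\chi(x)}\Big)\frac{\md x}{x},
\]
with integration along a ray. For small $|t|$, the right-hand side is a
contraction of the unit ball in the supremum norm. This gives existence,
uniqueness, the estimates, and holomorphy for small $|t|$. Hartogs' lemma extends
the holomorphy of $T^0$ to $t\in\cR$. The last identity follows from uniqueness.
\end{proof}

We parametrise generic data by $(\rho,\theta)\in\mathcal G$ and $\mu_+=\ee(\omega)$.
Eliminating $\mu_-$ from \eqref{manifold} gives
\begin{equation}\label{nu}
\ee(\nu)=\frac{(1-\mu_+\ee(\rho))(1-\mu_+\ee(-\rho))}{1-\mu_+\ee(\theta)}
=-2\mi\,\me^{\mi\pi(\omega-\theta)}\,
\frac{\sin\pi(\omega+\rho)\sin\pi(\omega-\rho)}{\sin\pi(\omega+\theta)} .
\end{equation}
Thus $\mu_+$ ranges over $\C\setminus\{0,\ee(-\theta),\ee(\pm\rho)\}$.
Equations~\eqref{manifold} also give
$(1-\mu_+\ee(\rho))(1-\mu_-\ee(\rho))=\ee(\rho+\nu)(\ee(\theta)-\ee(\rho))$, so that
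\eqref{c} becomes
\begin{equation}\label{cs}
c=-\mi\,\me^{\mi\pi\rho}\,\frac{\Gamma(2\rho)^2\,\Gamma(1-\theta-\rho)}
{\Gamma(1-2\rho)^2\,\Gamma(\rho-\theta)}\,s,\qquad
s:=\frac{\sin\pi(\omega-\rho)}{\sin\pi(\omega+\rho)}=\frac{\ee(\rho)-\mu_+}{1-\mu_+\ee(\rho)} .
\end{equation}
By \eqref{B1} and \eqref{nu}, $\Upsilon$ is unchanged by $\omega\to\omega+1$, is divided
by $\kappa$ under $\nu\to\nu+1$, and satisfies
\begin{equation}\label{shift}
\Upsilon(\rho-1)=\frac{c}{(1-2\rho)^2}\,\Upsilon(\rho).
\end{equation}
In view of Lemma~\ref{l:quasi}, the ratio $U:=\cT/\Upsilon(\rho)$ is a single-valued
holomorphic function of $t\in\cR$ and generic $(\rho,\theta,\mu_+)$. Put
$\mathcal G_0:=\mathcal G\cap\{0<\Re\rho<\frac12,\ |\Re\theta|<\frac12\}$.

\begin{lemma}\label{l:k}
For $(\rho,\theta)\in\mathcal G_0$, one has $U=k(\theta)\,T^0(t;\rho,c,\theta)$, where $k$ is
holomorphic and non-zero in $|\Re\theta|<1/2$.
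\end{lemma}
\begin{proof}
By Propositions~\ref{q:zero} and~\ref{p:volterra}, $\cT=\widetilde\Upsilon T^0$ and
$\Phi=\Phi_0+\cO(t^\delta)$, where $\widetilde\Upsilon\ne0$ and $\Phi_0$ do not depend on
$t$. Letting $t\to0$ in \eqref{OmegaT} gives
\begin{equation}\label{dUps}
\md\ln\widetilde\Upsilon+\rho\,\md\ln c+\theta\,\md\Phi_0+\nu\,\md\ln\kappa
+\md(\rho-3\rho^2+\theta^2)=0 .
\end{equation}
We claim that \eqref{dUps} also holds with $\widetilde\Upsilon$ replaced by $\Upsilon$
and $\Phi_0$ replaced by
\[
\Phi_*:=\mi\pi\omega-2\Lambda\nu-2\theta\ln(6\sqrt3)
+\ln\big(\Gamma(1-\theta-\rho)\Gamma(\rho-\theta)\sin\pi(\omega+\theta)\big).
\]
To check this, split the terms into four groups. By \eqref{B2}, the first two are
\begin{gather*}
-\md\ln(C(2\rho)C(-2\rho))+2\rho\,\md\ln\frac{\Gamma(2\rho)}{\Gamma(1-2\rho)}
=\md(4\rho^2-2\rho),\\
\md\ln(C(\rho-\theta)C(-\rho-\theta))+(\rho+\theta)\,\md\ln\Gamma(1-\theta-\rho)
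-(\rho-\theta)\,\md\ln\Gamma(\rho-\theta)=\md(\rho-\rho^2-\theta^2).
\end{gather*}
Together they cancel the last term of \eqref{dUps}. By \eqref{B1} and \eqref{nu},
the terms containing $\hC$ or sines add up to
\[
\omega\,\md\ln\frac{\sin\pi(\omega+\rho)\sin\pi(\omega-\rho)}{\sin\pi(\omega+\theta)}
=\mi\pi\omega\,\md(2\nu-\omega+\theta).
\]
Since $\ln\kappa=2\pi\mi\omega-2\Lambda\theta$, the remaining, polynomial, terms add up
to $-\mi\pi\omega\,\md(2\nu-\omega+\theta)$. This proves the claim.

Subtraction gives $\md\ln(\widetilde\Upsilon/\Upsilon)+\theta\,\md(\Phi_0-\Phi_*)=0$. For
fixed $\theta$, the set of admissible $(\rho,\mu_+)$ is connected. By
Remark~\ref{r:closed}, $\widetilde\Upsilon/\Upsilon$ is a function $k(\theta)$.
\end{proof}

\begin{lemma}\label{l:series}
Expansion~\eqref{zero} holds with a function $B^0$ holomorphic on $\C\times\mathcal G$,
and $B^0(0;\rho)=k(\theta)$ for $|\Re\theta|<1/2$. For $|\Re\rho|<1/2$, the function
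$B^0(0;\rho)\Upsilon(\rho)$ extends continuously to non-generic data, and
$t^{-\rho^2}\cT$ tends to it as $t\to+0$ with error $\cO(t^\delta)$.
\end{lemma}
\begin{proof}
Regard $U$ as a function of $s\in\C\setminus\{0\}$. It is holomorphic except at the
three distinct points corresponding to $\mu_+=0,\infty,\ee(-\theta)$. The
coefficients of its principal parts at these points are holomorphic on
$\mathcal G$. They vanish on $\mathcal G_0$, by Lemma~\ref{l:k} and \eqref{cs}, and
hence vanish identically. So $U$ has a Laurent expansion in $s$ converging for
all $s\ne0$. Denote its constant term by $t^{\rho^2}B^0(t;\rho)$.

On $\mathcal G_0$, Proposition~\ref{p:volterra} shows that $B^0$ is single-valued in
$t$ and tends to $k(\theta)$ as $t\to0$, so it is entire in $t$. Single-valuedness
and the vanishing of the negative Laurent coefficients in $t$ extend to
$\mathcal G$ by the identity theorem. Likewise, $B^0(0;\rho)=k(\theta)$ whenever
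$|\Re\theta|<1/2$.

The shift $\rho\to\rho-n$ changes neither $\cT$ nor $s$. By \eqref{shift},
$\Upsilon(\rho-n)=r_ns^n\Upsilon(\rho)$, where $r_n$ depends only on $\rho$ and $\theta$.
Hence $U(\rho)=r_ns^nU(\rho-n)$, and the $n$th Laurent term of $U(\rho)$ is
$r_ns^nt^{(\rho-n)^2}B^0(t;\rho-n)$. This is \eqref{zero}.

Apply Cauchy's inequalities in $s$ for $|t|=1$, $0\le\arg t\le2\pi$, and then the
maximum principle in $t$. For every $A>0$, this gives
$r_nB^0(t;\rho-n)=\cO(A^{-|n|})$ for $|t|\le1$, locally uniformly on $\mathcal G$. So,
for $|\Re\rho|<1/2$,
\[
t^{-\rho^2}\cT=B^0(0;\rho)\Upsilon(\rho)+\cO(t^{1-2|\Re\rho|}),\qquad t\to+0,
\]
locally uniformly in generic data.

In the region $|\Re\rho|<1/2$, both $\rho^2$ and $t^{-\rho^2}\cT$ are holomorphic in
$(\alpha,\beta,a)$. The non-generic data are the zeros of the non-zero entire
function $\mu_+\sin^2(2\pi\rho)(\cos2\pi\rho-\cos2\pi\theta)$. In suitable linear
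coordinates, each zero is the centre of a small polydisc whose distinguished
boundary consists of generic data. The maximum principle carries the uniform
convergence, with a power-like rate, from that boundary to the polydisc.
\end{proof}

\begin{lemma}\label{l:one}
$k(\theta)\equiv1$.
\end{lemma}
\begin{proof}
First take the solutions of Proposition~\ref{q:odd}. For them $\theta$ is pure
imaginary, and we may choose $\rho=\theta$, $\omega=-\theta$, and pure imaginary $\nu$
with $\ee(\nu)=1-\ee(-2\theta)$. As $t\to0$, one has $p\to0$, $h\to2\theta^2$,
$\cT\sim\widetilde\Upsilon t^{\theta^2}$, and $\Phi+2\theta\ln t\to\Phi_0$. Comparing
Proposition~\ref{q:odd} with \eqref{formal}, we find
\[
\Phi_0=\frac{\mi\pi}2-2\theta\ln(6\sqrt3)-2\Lambda\nu
+\ln\frac{\Gamma(1+2\theta)}{\Gamma(1-2\theta)} .
\]
Restrict \eqref{OmegaT} to this family and let $t\to0$. With the help of
\eqref{B2},
\begin{equation}\label{odd}
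\begin{aligned}
\md\ln\widetilde\Upsilon&=2\,\md(\theta^2)-\theta\,\md\Phi_0-\nu\,\md\ln\kappa\\
&=\ln(6\sqrt3)\,\md(\theta^2)+2\Lambda\,\md(\nu\theta)+2\pi\mi\nu\,\md\theta
-\tfrac12\,\md\ln(C(2\theta)C(-2\theta)).
\end{aligned}
\end{equation}
Formula~\eqref{Ups} is regular at these data, where it reduces to
\[
\Upsilon=\mathrm{const}\cdot(6\sqrt3)^{\theta^2}
\me^{2\Lambda\nu\theta+\mi\pi\theta^2+2\pi\mi\nu\theta}/C(-2\theta).
\]
Since $2\pi\mi\theta\,\md(\theta+\nu)=\theta\,\md\ln\sin2\pi\theta=-\frac12\md\ln\hC(2\theta)$,
the form $\md\ln\Upsilon$ also equals \eqref{odd}. By Lemma~\ref{l:series},
$\widetilde\Upsilon=k(\theta)\Upsilon$. So $k$ is constant on a half-line, and hence
everywhere.

Next take $\theta=\alpha=0$ and let $\beta\to+0$. Then $\nu=0$, $\rho\to1/6$, and
$\omega\to+\mi\infty$. Integration of the last formula in \eqref{B1} gives
$\ln\hC(x)=\mi\pi x^2/2-\mi\pi/12+o(1)$ as $\Im x\to+\infty$ with $\Re x$ bounded.
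Therefore
\[
\Upsilon\to3^{1/6}\me^{\zeta'(-1)}\,\frac{G(7/6)G(5/6)}{G(4/3)G(2/3)}=3^{1/8}2^{1/36}.
\]
Here the ratio of Barnes functions equals $2^{1/36}3^{-1/24}\me^{-\zeta'(-1)}$. This
follows from $\ln G(1+x)=\zeta'(-1)-\zeta'(-1,x)+x\ln\Gamma(x)$, the duplication
formula for $\Gamma$, and the identities
\[
\zeta(z,\tfrac13)+\zeta(z,\tfrac23)=(3^z-1)\zeta(z),\qquad
\zeta(z,\tfrac16)+\zeta(z,\tfrac56)=(2^z-1)(3^z-1)\zeta(z)
\]
for the Hurwitz zeta function. On the other hand, at $\beta=0$,
Equation~\eqref{alg} gives $t^{-1/36}\cT\to3^{1/8}2^{1/36}$. By
Lemma~\ref{l:series}, $k=1$.
\end{proof}

By the identity theorem, $B^0(0;\rho)=1$ on all of $\mathcal G$.
Theorem~\ref{t:zero} now follows from Lemma~\ref{l:series}.

\section{Transformations}
\subsection{B\"acklund Transformations}
By \cite[Subsection~6.1]{KV1}, the function $v_1=(a+\mi p+1/v)/(2tv)$ is a solution
with parameter $a-\mi$ and data $(-\mu_+,-\mu_-)$. By \eqref{label}, it has the label
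$(-(2+\sqrt3)\alpha,-(2-\sqrt3)\beta)$. Direct substitution shows that its
Hamiltonian is $h_1=h+p-\mi/v+1/2$. The function $\mathcal H$ defined in
\cite[Equation~(37)]{KV1} therefore satisfies
$\tau\mathcal H=h+h_1+\frac12(a-\frac\mi2)^2-\frac14$. The tau-function of \cite{KV1},
whose logarithmic derivative is $\mathcal H$, is thus a constant multiple of
\[
\tau^{\frac12(a-\frac{\mi}2)^2-\frac14}\;T(t;\alpha,\beta,a)\;
T\big(t;-(2+\sqrt3)\alpha,-(2-\sqrt3)\beta,a-\mi\big).
\]
Applied to each factor, Theorems~\ref{t:inf} and~\ref{t:zero} give its complete
expansions and its connection constant.

\subsection{Rotations}
If $v(t)$ is a solution, so is $v^\pm(t):=v(t\me^{\pm2\pi\mi})$. Its connection matrix
$(g^\pm_{ij})$ is given by the map $\mathcal F_{\pm1,0}$ of \cite[Section~3]{KV1}.
Applying the theorems to $v^\pm$ gives the asymptotics along the rays
$\arg\tau=\pm\pi$.

The same maps cover the solutions excluded so far. If $g_{11}=0$, then
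$g^+_{21}=0$ and $g^+_{11}g^+_{22}=1$, so $v^+$ has a label $(0,\beta)$. If $g_{22}=0$,
then $g^-_{12}=0$ and $g^-_{11}g^-_{22}=1$, so $v^-$ has a label $(\alpha,0)$. In these
two cases a tau-function of $v$ is given by \eqref{main} with $\vt$ replaced by
$\vt\me^{-2\pi\mi/3}$ and $\vt\me^{2\pi\mi/3}$, respectively. As $\tau\to+\infty$, these
points lie in the sector of Theorem~\ref{t:inf}, and $X$ and $Y$ are zero or
exponentially small. So \eqref{main} is then a convergent one-parameter
trans-series with Borel summed coefficients (cf.\ \cite{V}). Thus, after at most
one rotation, \emph{every} solution of Equation~\eqref{dp3} is represented by the
series \eqref{main}.

\end{document}
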